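\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\NN}{\mathsf N}
\newcommand{\Nb}{\overline{\mathsf N}}
\newcommand{\Fb}{\overline F}
\newcommand{\Db}{\overline\Delta}
\newcommand{\qd}{\mathsf d}
\newcommand{\KB}{\mathcal K}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\qdim}{\operatorname{qdim}}
\newcommand{\per}{\operatorname{per}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{example}[teo]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Non-semi-simple invariants at integral classes]{Non-semi-simple quantum invariants of 3--manifolds at integral cohomology classes}
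\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariant $\NN_r$ of Costantino, Geer and Patureau-Mirand is undefined at integral cohomology classes, and so on every integral homology sphere. We extend it to all 3--manifolds and all classes, by one formula valid for every surgery presentation. The extension is holomorphic in the class when $b_1\ge2$, and it is characterized by surgery and continuation formulas. For $r=2$ it gives the Casson--Walker--Lescop invariant. On integral homology spheres we compute it, for every $r$, from the Casson invariant and the first derivative of Habiro's invariant at a root of unity.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Historical overview}
Let $q=e^{\ii\pi/r}$ with $4\nmid r$. Costantino, Geer and Patureau-Mirand \cite[Theorem 1.1]{CGP} used unrolled quantum $\mathfrak{sl}(2)$ to define two invariants of a closed oriented 3--manifold $M$ with a class $\omega\in H^1(M;\C/2\Z)$. The main one, $\NN_r$, exists only when $\omega$ is not \emph{integral}, that is, does not come from $H^1(M;\Z/2\Z)$. It is computed from special surgery presentations, called computable. The second one, $\NN_r^0$, exists for all $\omega$ and records the effect of a connected sum on $\NN_r$.

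The construction has since been carried over to $4\mid r$ by means of spin structures \cite{spin}, extended to TQFTs \cite{BCGP}, and related to renormalized Hennings invariants \cite{DGP}. These works keep an admissibility condition: the class is not integral, or $M$ contains a graph with a projective color. Without this condition only $\NN^0_r$ was available. It was conjectured in \cite{CGP2} to be $|H_1(M)|$ times the Witten--Reshetikhin--Turaev (WRT) invariant. For odd $r$ and $\omega=0$ this follows from \cite{DGP,CKS}. Further relations between $\NN_r$ and WRT invariants are studied in \cite{BH,CGuP}. In another direction, Solovyev \cite{So} extends Habiro's invariant \cite{Ha} to all closed 3--manifolds at generic $q$.

\subsection{Purpose of this paper}
We remove the admissibility condition, and the restriction on presentations, from the main theorem of \cite{CGP}. That paper regards $\NN_r^0$ and $\NN_r$ as the terms of order $0$ and $1$ of an invariant with values in $\C[h]/(h^2)$, and sets the term of order $1$ to zero at integral classes. This choice is in general discontinuous in $\omega$. We construct the missing term.

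\subsection{Summary of results}
A \emph{triple} $(M,T,\omega)$ consists of a 3--manifold, a possibly empty link colored by simple modules, and a compatible class (see Subsection \ref{SS:classes}; for $4\mid r$ the class is a generalized spin structure).

\begin{teo}\label{T:main}
For every $r\ge2$, Formula \eqref{E:main} defines an invariant $\Nb_r$ of all triples, with values in $\C[h]/(h^2)$. Any surgery presentation may be used. Moreover:
\begin{enumerate}
\item The constant term of $\Nb_r$ is $\NN_r^0$. The coefficient of $h$ is $\NN_r$ whenever the latter is defined. We denote it by $\NN_r$ in all cases.
\item $\Nb_r$ is multiplicative under connected sum. It satisfies the Kauffman relations for a first order deformation of $q$.
\item If $b_1(M)\ge2$, then $\NN_r(M,\omega)$ is holomorphic in $\omega$ everywhere. If $b_1(M)=1$, its value at an integral class is the constant term of its Laurent expansion.
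\item $\Nb_r$ satisfies a surgery formula for knots in rational homology spheres. Together with the continuation formula behind (3), this determines it from its values at non-integral classes and on links in $S^3$.
\end{enumerate}
\end{teo}

Two special cases identify the new values. Let $\lambda$ be the Casson--Walker--Lescop invariant, normalized as in \cite{Le}. For an integral homology sphere, let $J_M(Q)=1+6\lambda(M)(Q-1)+\cdots$ be Habiro's invariant \cite{Ha}.

\begin{teo}\label{T:Lescop}
For every $M$ we have $\NN_2(M,0)=2\ii\,(4\ii)^{b_1(M)}\lambda(M)$.
\end{teo}

\begin{teo}\label{T:Habiro}
For every integral homology sphere $M$ and every $r\ge2$,
\[
\NN_r(M)=(q-q^{-1})\Big(2r\,\lambda(M)\,J_M(q^2)-\frac{q^2}{r}\,J_M'(q^2)\Big).
\]
\end{teo}

So the extension is to $\NN_r$ what the Casson--Walker--Lescop invariant is to abelian Reidemeister torsion.

\subsection{Subtleties of the construction}
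A Kirby color has a pole at each integral degree. We subtract the poles by a sum over sublinks weighted by minors of the linking matrix. The shape of this sum is borrowed from Lescop's formula \cite{Le}. The residues are governed by an analogue of the Torres condition, which extends the relation between residues and colored Jones polynomials found for knots in \cite{CGP2}.

The subtraction leaves one term undetermined, that of the empty sublink. We take it to be a derivative in $q$ of colored Jones polynomials. The speed of the deformation of $q$ is dictated by the Kashaev color. The central computation, Lemma \ref{L:base}, shows that the same speed gives invariance under Kirby moves.

The proof of Theorem \ref{T:Habiro} uses three known ideas: congruences modulo a large prime \cite{Mu,Oh}, the Laplace transform \cite{BBL}, and the factorization of the braid action on Verma modules at a root of unity \cite{Wi,MW}.

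\subsection{Open questions and further developments}
We treat only $\mathfrak{sl}(2)$, which is the setting of \cite[Theorem 1.1]{CGP}. We do not extend the invariants of other relative modular categories. For a simple Lie algebra with $n$ positive roots we expect an invariant with values in $\C[h]/(h^{n+1})$. We also leave open whether $\Nb_r$ comes from a TQFT. For $\mathfrak{sl}(2)$ the order $h^2$ cannot be improved (Proposition \ref{P:sharp}).

\subsection{Organization of the paper}
Section \ref{S:def} defines the invariant and states its properties. Section \ref{S:ex} contains examples and the proof of Theorem \ref{T:Lescop}. Section \ref{S:proofs} proves the statements of Section \ref{S:def}, which together give Theorem \ref{T:main}. Section \ref{S:Habiro} proves Theorem \ref{T:Habiro}.

\section{The invariant $\Nb_r$}\label{S:def}

\subsection{Notation}
Manifolds are closed, connected and oriented. Links are framed and oriented. We put $|H_1(M)|=0$ if $b_1(M)>0$. Fix $r\ge2$, and let $\delta=1$ if $4\mid r$ and $\delta=0$ otherwise. Put $q^x=e^{\ii\pi x/r}$, $\{x\}=q^x-q^{-x}$ and $[x]=\{x\}/\{1\}$. In the ring $\D=\C[h]/(h^2)$ put
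\[
t=-\frac{\{1\}}{2r}\,h,\qquad q_t^x=q^xe^{xt}=q^x(1+xt).
\]
The symbols $\{x\}_t$ and $[x]_t$ are formed with $q_t$.

The letter $\eta$ always denotes a sign. Let $\rho=q^{\eta r^2/2}$, so that $\rho^2=(-1)^r$. Let $\gamma_\eta(e)=\sum q^{\eta k^2/2}$, summed over $k\in\Z/2r\Z$ with $k\equiv e$ mod $2$. Shifting $k$ gives
\begin{equation}\label{E:gauss}
\gamma_\eta(e+rs)=(-1)^{es}\rho^{s^2}\gamma_\eta(e)\qquad(s\in\Z).
\end{equation}
The Gauss sum $\gamma_\eta=\gamma_\eta(\delta+1)$ satisfies $|\gamma_\eta|^2\in\{r,2r\}$. By \eqref{E:gauss}, the ratio $\gamma_\eta(e)/\gamma_\eta$ is $0$ or a power of $\ii$, and it depends on $r$ only modulo $4$. Put
\[
\Delta_\eta=(-1)^{\delta+1}r\gamma_\eta\,q^{-3\eta/2},\qquad \Db_\eta=\Delta_\eta\,e^{\eta(r^2-3)t/2}.
\]
For $4\nmid r$ the $\Delta_\pm$ are the constants of \cite{CGP}.

\subsection{The link invariant}
We use the ribbon category of weight modules of \cite[\S6.1]{CGP}. It is graded by weights modulo $2$. For $\alpha\in\C$, let $V_\alpha$ be the $r$-dimensional module of highest weight $\alpha+r-1$. Let $S_n$ be the simple module of highest weight $n\in\{0,\dots,r-1\}$, and let $\ve$ be the one-dimensional module of weight $r$.

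The simple modules are the \emph{generic} ones, $V_\alpha$ with $\alpha\notin\Z$, and the \emph{integral} ones, $\ve^m\otimes S_n$. The generic modules and the $V_{mr}=\ve^m\otimes S_{r-1}$ are called \emph{typical}. For $0<k<r$ put $W_k=\ve\otimes S_{k-1}$. Let $F$ be the Reshetikhin--Turaev functor and $\qd(\alpha)=(-1)^{r-1}r\{\alpha\}/\{r\alpha\}$. We need the following standard facts \cite{GPT,CGP,CGP2}.

\begin{enumerate}
\item[(F1)] Cutting a link $D$ along a component colored by $V_\alpha$ gives a scalar $\langle D\rangle$. For typical $V_\alpha$, the number $F'(D)=\qd(\alpha)\langle D\rangle$ is independent of the cut. The value of $F$ on a tangle is holomorphic in the parameters of its colors $V_\alpha$. It vanishes on closed links with such a color.
\item[(F2)] A closed component contributes only through the character of its color. For $0<k<r$, the module $V_k$ has quotient $W_k$ with kernel $S_{r-1-k}$, and $V_k-V_{-k}$ has the character of $(1-\ve^{-2})W_k$.
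\item[(F3)] The twist on $V_\alpha$ is $\theta_\alpha=q^{(\alpha^2-(r-1)^2)/2}$, so $\theta_\alpha^\eta=-\rho^{-1}q^{\eta(\alpha^2-1)/2}$. A meridian colored by a module with weights $w$ acts on $V_\alpha$ by $\sum_wq^{w\alpha}$. Modules of non-integral degree are semi-simple.
\item[(F4)] Let $B$ be the linking matrix of a link whose colors have degrees $w_i$. Tensoring the $i$th color by $\ve^{m_i}$, for all $i$, multiplies $F$ and $F'$ by
\[
\nu=q^{\,r^2m^TBm/2\;+\;r\,m^TBw\;+\;r(1-r)\sum_i m_i(B_{ii}+1)}.
\]
\item[(F5)] Strands colored by $S_1$ satisfy the Kauffman relations with variable $q^{1/2}$.
\end{enumerate}

Suppose $D$ has integral colors $\ve^{m_i}\otimes S_{n_i}$. Let $\nu(D)$ be the factor in (F4) with $w_i=n_i$. Let $\KB(D)\in\D$ be the Kauffman bracket, with variable $q_t^{1/2}$, of the cable of $D$ by the Chebyshev polynomials $e_{n_i}$. Define
\[
\Fb(D)=\begin{cases}\nu(D)\,\KB(D)&\text{if all colors of $D$ are integral,}\\ h\,F'(D)&\text{if $D$ has a generic color.}\end{cases}
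\]
Then $\Fb\equiv F$ mod $h$, and $\Fb$ is multiplicative on split unions. Also $\Fb=hF'$ whenever $D$ has a typical color. Indeed, a component colored by $S_{r-1}=V_0$ gives the scalar of the cut link times $(-1)^{r-1}[r]_t=h\,\qd(0)$, as in \cite{MM}.

\subsection{Cohomology classes}\label{SS:classes}
A triple $(M,T,\omega)$ consists of a link $T\subset M$ colored by simple modules and a class $\omega\in H^1(M\setminus T;\C/2\Z)$ whose values on the meridians are the degrees of the colors. If $4\mid r$, then $\omega$ is instead a compatible $\C/2\Z$-spin structure in the sense of \cite{spin}.

Let $L\cup T\subset S^3$ be a surgery presentation, with linking matrix $B$. We identify a link with its set of components and write $B_J$ for the submatrix of a sublink $J$. In both cases $\omega$ is encoded by degrees $g_i\in\C/2\Z$ of the components. On $T$ these are the degrees of the colors, and
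\begin{equation}\label{E:compat}
(Bg)_j=\delta B_{jj}\quad\text{in }\C/2\Z,\qquad j\in L.
\end{equation}
The class is \emph{integral} if all $g_i$ lie in $\Z/2\Z$. The presentation is \emph{computable} if no $g_j$, $j\in L$, does.

\subsection{The 3--manifold invariant}
For $g\notin\Z/2\Z$ choose a lift $a\in\C$ and put
\[
\Omega_g(x)=\sum_{k\in\{1-r,3-r,\dots,r-1\}}\qd(a+k+x)V_{a+k+x},\qquad R_g=0.
\]
For $c\in\Z/2\Z$, let $\sum'$ denote the sum over $|k|\le r$ with $k\equiv c+r-1$ mod $2$, where the terms $k=\pm r$ have weight $\frac12$. Put
\[
\Omega_c(x)={\sum_k}'\qd(k+x)V_{k+x},\qquad
R_c=(-1)^cr\sum_{\substack{0<k<r\\ k\equiv c+r-1}}\{k\}_t\,W_k .
\]
For small $x\ne0$, $\Omega_g(x)$ is a Kirby color of degree $g+x$, or the average of two such. For $4\mid r$ it is twice the color used in \cite{spin}, and we normalize $\NN_r$ accordingly.

Let $J\subset L$ and $x\in\C^J$. Extend $x$ by zero and put $\beta=Bx$. Let $D_J(x)$ be $L\cup T$, with $j\in J$ colored by $\Omega_{g_j}(x_j)$ and $j\in L\setminus J$ colored by $R_{g_j}$. Put $m_i=1$ for $i\in L\setminus J$, put $m_i=m$ if $i\in T$ has color $\ve^m\otimes S_n$, and put $m_i=0$ otherwise. With $\psi(y)=\pi y/\sin\pi y$, define
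\begin{equation}\label{E:G}
G_J(x)=q^{-x^TBx/2-r\,m^TBx}\prod_{j\in J}\psi(\beta_j)\;\Fb(D_J(x)).
\end{equation}
Near $x=0$ this is a holomorphic function divided by a monomial. Let $\CT$ denote the constant term of a Laurent expansion at $0$.

\begin{teo}\label{T:inv}
Let $(\sigma_+,\sigma_-)$ be the signature of $B_L$. Then
\begin{equation}\label{E:main}
\Nb_r(M,T,\omega)=\frac1{\Db_+^{\sigma_+}\Db_-^{\sigma_-}}\sum_{J\subset L}\det(-B_{L\setminus J})\,\CT G_J
\end{equation}
depends only on the diffeomorphism class of the triple.
\end{teo}

\begin{teo}\label{T:prop}
The invariant $\Nb_r$ has the following properties.
\begin{enumerate}
\item It equals $h\NN_r$ if $\omega$ is not integral or $T$ has a typical color. Its constant term is always $\NN^0_r$.
\item It is multiplicative under connected sum. For triples that agree outside a ball, strands colored by $S_1$ in the ball satisfy the Kauffman relations with variable $q_t^{1/2}$.
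\item If $\omega$ is integral and $0\ne\phi\in H^1(M;\C)$, then
\[
\Nb_r(M,T,\omega)=\CT_x\Big[q^{-rx\sum_im_i\phi(T_i)}\,\Nb_r(M,T,\omega+x\phi)\Big].
\]
If $b_1(M)\ge2$, then $\phi\mapsto\Nb_r(M,T,\omega+\phi)$ is holomorphic on $H^1(M;\C)$.
\item Let $M$ be a rational homology sphere and $K\subset M\setminus T$ a framed knot with self-linking $b\in\mathbb Q$. Let $M_K$ be the result of surgery and $(M_K,T,\omega)$ an integral triple in which $K$ has degree $c$. Put $\mu=\sum_im_i\lk(K,T_i)$, $\omega_x=\omega+x\lk(\cdot,K)$ and $\Db_0=1$. Then
\begin{multline*}
\Db_{\operatorname{sign}b}\,\Nb_r(M_K,T,\omega)=-\,b\,\Nb_r(M,T\cup K(R_c),\omega)\\
+\CT_x\Big[\psi(bx)\,q^{-bx^2/2-r\mu x}\,\Nb_r\big(M,T\cup K(\Omega_c(x)),\omega_x\big)\Big].
\end{multline*}
\item It is the only $\D$-valued invariant of triples that equals $h\NN_r$ at non-integral classes, equals $\Fb$ on links in $S^3$, and satisfies the formulas in (3) and (4).
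\end{enumerate}
\end{teo}

\begin{rem}\label{R:WRT}
Only $J=\emptyset$ contributes to \eqref{E:main} modulo $h$. By (F1) and (F2), $F$ does not distinguish $R_c$ from $-r\{1\}\sum_{n\equiv c}\qdim(S_n)S_n$, where $0\le n\le r-2$. By Lemma \ref{L:base}, an $\eta$-framed unknot colored by $R_\delta$ has $F=-\eta\Delta_\eta$. So for integral $\omega$, $\NN_r^0$ is $|H_1(M)|$ times the refined WRT invariant of \cite{KM}, normalized as in \cite{CGP2}. We need this only for integral homology spheres. There the refined and the full WRT invariants agree \cite{KM}, so $\NN^0_r(M)=J_M(q^2)$ by \cite{Ha}.
\end{rem}

\section{Examples and applications}\label{S:ex}

\subsection{The manifold $S^1\times S^2$}
Present $S^1\times S^2$ by a $0$-framed unknot $U$ of degree $0$. Let $T_n$ be a meridian of $U$ cabled by $e_{n-1}(S_1)$, with $n$ odd. Formula \eqref{E:main} and (F3) give
\[
\Nb_r(S^1\times S^2,T_n)=h\,\CT\frac{r^2}{\{rx\}^2}{\sum_k}'\{k+x\}\{n(k+x)\}.
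\]
Since $\CT\{rx\}^{-2}=-\frac1{12}$, we find $\NN_r(S^1\times S^2)=r^3/6$ for $r>2$. For $n=2r-1$ the coefficient of $h$ is $5r^3/6$ if $r>2$ and $22/3$ if $r=2$.

\begin{prop}\label{P:sharp}
No invariant with values in $\C[h]/(h^3)$ reduces to $\Nb_r$ and satisfies the Kauffman relations with a variable $A$ lifting $q_t^{1/2}$.
\end{prop}
\begin{proof}
Sliding $T_{2r-1}$ over $U$ changes its framing by $2$. It preserves the degree of $U$, since the cables have an even number of strands. Hence the value of such an invariant is killed by $A^{8r(r-1)}-1$, which is $h$ times a unit. So this value lies in $(h^2)$, whereas $\Nb_r(S^1\times S^2,T_{2r-1})\neq0$.
\end{proof}

\subsection{The Casson--Walker--Lescop invariant}
Let $\nabla_L$ be the Conway potential function, equal to $1$ on the positive Hopf link. Let $c_n(L)$ be the coefficient of $z^n$ in the Conway polynomial, equal to $z$ on that link. For $r=2$ one has (\cite{Vi}, \cite[\S6]{BCGP}, in our normalization)
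\[
F'(L)=-2\ii\,\nabla_L(\ii^{1-\alpha_1},\dots,\ii^{1-\alpha_\ell})\;q^{\sum_{j,k}B_{jk}(\alpha_j\alpha_k-1)/2}.
\]

\begin{proof}[Proof of Theorem \ref{T:Lescop}]
First let $L$ be algebraically split, with $\ell$ components and framings $b_j$. We have $R_0=4\ii\,\ve$ and $\Db_\eta=4\ii\eta(1-\ii\eta h/4)$. By (F4), each component colored by $R_0$ contributes the factor $-4\ii$, so $G_\emptyset=(-4\ii)^\ell$.

For $k=\pm1$ we have $\qd(k+x)=2\ii k/\{x\}$. The function $\nabla_J$ is odd in each variable and is multiplied by $(-1)^{|J|}$ when all variables are inverted. Summing over the signs $k_j$, with $u_j=\ii\pi x_j/2$, gives for $J\ne\emptyset$
\[
G_J=-2\ii h\,(-4\ii)^\ell\;\nabla_J(e^{u})\prod_{j\in J}\frac{b_ju_j}{2\sinh(u_j)\sinh(b_ju_j)}.
\]
Let $(-1)^{|J|-1}z_J$ be the constant term of $\nabla_J(e^u)\prod_j(\cdots)$. Then $z_{\{j\}}=c_2(L_j)-(b_j^2+2)/24$. For $|J|\ge2$, the Torres condition shows that $\nabla_J(e^u)$ is divisible by $\prod\sinh u_j$, so $z_J=(-1)^{|J|-1}c_{|J|+1}(J)$. Formula \eqref{E:main} becomes $\NN^0_2=|H_1(M)|$ and
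\[
\frac{\NN_2(M,0)}{2\ii(4\ii)^{b_1}}=(-1)^{\sigma_-}\sum_{J\ne\emptyset}\det(B_{L\setminus J})\,z_J+\frac{\sigma_+-\sigma_-}{8}\,|H_1(M)|.
\]
The right side is Lescop's formula for $\lambda(M)$ in the case of an algebraically split link \cite[Proposition 1.7.8]{Le}.

For any $M$ there is a connected sum $M'$ of lens spaces $L(n,1)$, $n\neq0$, such that $M\#M'$ has an algebraically split presentation. This is Ohtsuki's lemma \cite{Oh}, applied to the nondegenerate part of the linking matrix. Both $\lambda$ and $\NN_2(\cdot,0)$ satisfy $f(M\#M')=|H_1(M')|f(M)+|H_1(M)|f(M')$, by \cite[\S1.5]{Le} and Theorem \ref{T:prop}(2). The general case follows.
\end{proof}

\subsection{Homology spheres}
\begin{example}
Let $M$ be $+1$ surgery on the right-handed trefoil $K$, and take $r=3$. Formula \eqref{E:G} gives
\[
\CT G_K=\big(\tfrac{27}4+11\ii\sqrt3\big)h,\qquad G_\emptyset=-3\ii\sqrt3+\big(\tfrac{45}4+2\ii\sqrt3\big)h,
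\]
and $\Db_+=3\ii\sqrt3\,(1-\frac{\ii\sqrt3}2h)$. Hence $\Nb_3(M)=1+(3+\ii\sqrt3)h$. This agrees with Theorem \ref{T:Habiro}, since $\lambda(M)=1$ and $q^2J_M'(q^2)=15+3\ii\sqrt3$. The invariant $\NN^0_3$ equals $1$ on all integral homology spheres.
\end{example}

Comparing Theorems \ref{T:Lescop} and \ref{T:Habiro} at $r=2$ gives the following.

\begin{cor}\label{C:minus}
Every integral homology sphere satisfies $J_M'(-1)=-6\lambda(M)$.
\end{cor}

\begin{rem}
Habiro \cite[\S12.3]{Ha} asks what this derivative measures. He also reports, from computations that are not displayed, that it is linearly independent of $\lambda$. The corollary contradicts that report, so we add an independent check for $-1$ surgery on any knot $K\subset S^3$. Let $a_k(Q)$ be the cyclotomic coefficients of $K$. Habiro's formula
\[
J_M=\sum_k(-1)^kQ^{-k(k+1)/2}a_k(Q)\,\frac{(1-Q^{k+1})\cdots(1-Q^{2k+1})}{1-Q}
\]
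gives $J_M'(-1)=2a_1(-1)-8a_2(-1)$. Let $A_K$ be the symmetric Alexander polynomial with $A_K(1)=1$, and put $y=X^2+X^{-2}$. The factorization theorem of \cite{Wi,MW} at $Q=-1$ reads
\[
\sum_ka_k(-1)\prod_{j=1}^k\big(y-2(-1)^j\big)=A_K(-X^2)/A_K(X^4).
\]
The terms linear in $y+2$ give $a_1(-1)-4a_2(-1)=3c_2(K)$. So $J_M'(-1)=6c_2(K)=-6\lambda(M)$.
\end{rem}

\section{Proofs of Theorems \ref{T:inv} and \ref{T:prop}}\label{S:proofs}

\subsection{Idea of the proofs}
Let $U\in L$ be an $\eta$-framed unknot, with linking numbers $v_i$ with the other components. A \emph{Fenn--Rourke move} deletes $U$ and gives the strands through it a full $(-\eta)$-twist. The linking matrix becomes $B'=B-\eta vv^T$, and the remaining degrees are unchanged. Two presentations of diffeomorphic triples are related by isotopies, Fenn--Rourke moves and their inverses, and reversals of surgery components. This is Kirby's theorem in the form of \cite{FR,RT}; see \cite[\S5.1]{CGP} and \cite{spin} for the behavior of $\omega$.

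We show that the functions $G_J$ have a normal form, in which the sum in \eqref{E:main} is a single coefficient. Invariance then reduces to three local computations with $U$.

\subsection{Useful lemmas}
Fix a square matrix $B$ indexed by $L$. For $x\in\C^J$, extended by zero, put $\beta=Bx$. A \emph{Torres system} is a family $(G_J)_{J\subset L}$ such that $G_J\prod_{j\in J}x_j$ is a holomorphic germ at $0\in\C^J$ and
\begin{equation}\label{E:torres}
(x_jG_J)|_{x_j=0}=\beta_j\,G_{J\setminus j}\qquad(j\in J).
\end{equation}

\begin{lemma}\label{L:normal}
For a Torres system there are unique holomorphic germs $\Lambda_S$ on $\C^S$ such that
\begin{equation}\label{E:normal}
G_J=\sum_{S\subset J}\Lambda_S\prod_{j\in J\setminus S}\frac{\beta_j}{x_j}\qquad(J\subset L).
\end{equation}
In particular $G_J$ has no terms of negative total degree. Moreover
\[
\Lambda_L(0)=\sum_{J\subset L}\det(-B_{L\setminus J})\CT G_J.
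\]
\end{lemma}
\begin{proof}
Equation \eqref{E:normal} defines $\Lambda_J$ by induction on $|J|$. Multiply it by $x_j$ and set $x_j=0$. The terms with $j\notin S$ add up to $\beta_jG_{J\setminus j}$, so \eqref{E:torres} shows that $\Lambda_J$ has no pole along $x_j=0$. Hence it is holomorphic.

The term $S$ of \eqref{E:normal} has no negative powers of the variables in $S$. Its constant term is therefore $\Lambda_S(0)\per(B_{J\setminus S})$, where $\per$ is the permanent. Finally $\sum_{I\subset N}\per(B_I)\det(-B_{N\setminus I})=0$ for $N\ne\emptyset$, because each cycle of a permutation of $N$ contributes the factor $1-1$.
\end{proof}

\begin{lemma}\label{L:push}
Let $(G_J)$ be a Torres system that is homogeneous of degree $0$, and let $L=L'\cup U$ with $B_{UU}=\eta$. For $J\subset L'$ put
\[
H_J=\Big(G_{J\cup U}-\frac{\beta_U}{x_U}G_J\Big)\Big|_{\beta_U=0}.
\]
Then $(H_J)$ is a Torres system for $B'$, and its top coefficient $\Lambda_{L'}$ equals the coefficient $\Lambda_L$ of $(G_J)$.
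\end{lemma}
\begin{proof}
The $\Lambda_S$ are constants. Put $\Pi_S=\prod_{j\in J\setminus S}\beta_j/x_j$, a polynomial in $x_U$. The expression in parentheses is
\[
\sum_{S\subset J}\Lambda_{S\cup U}\Pi_S+\beta_U\sum_{S\subset J}\Lambda_S\frac{\Pi_S-\Pi_S|_{x_U=0}}{x_U}.
\]
On $\beta_U=0$ the second sum drops out, and $\beta_j=(B'x)_j$. What remains is the normal form with coefficients $\Lambda_{S\cup U}$.
\end{proof}

We return to the functions \eqref{E:G}. Let $G_J^0$ be the part of $G_J$ of total degree $0$.

\begin{lemma}\label{L:res}
If $\omega$ is not integral, $(G_J)$ is a Torres system for $B_L$. In all cases $(G^0_J)$ is one.
\end{lemma}
\begin{proof}
Let $j\in J$. If $g_j$ is not integral, cutting along $j$ shows that $G_J$ has no pole along $x_j=0$. Also $G_{J\setminus j}=0$, so \eqref{E:torres} holds.

Let $g_j=c$ be integral, and assume that $|J|\ge2$ or that $\omega$ is not integral. Either $G_J=G_{J\setminus j}=0$, or we can cut along a generically colored component other than $j$. We have $\qd(k+x)=(-1)^cr\{k+x\}/\{rx\}$. So by (F2), at the level of characters and modulo $h$,
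\begin{equation}\label{E:res}
\big(x\,\Omega_c(x)\big)\big|_{x=0}=\frac1{2\pi\ii}(1-\ve^{-2})R_c .
\end{equation}
By (F4) and \eqref{E:compat}, the factor $\ve^{-2}$ contributes $q^{-2r\beta_j}$. Hence
\[
\big(x_j\Fb(D_J)\big)\big|_{x_j=0}=q^{-r\beta_j}\,\frac{\sin\pi\beta_j}{\pi}\,\Fb(D_{J\setminus j}).
\]
With the factors in \eqref{E:G}, this is \eqref{E:torres}.

Relation \eqref{E:torres} is homogeneous, so it passes to $G^0$. In the remaining case $J=\{j\}$, the function $G_J^0$ is constant and both sides of \eqref{E:torres} vanish.
\end{proof}

For a homogeneous module $W$, let $\Theta_W(V)$ be the endomorphism of $W$ given by an $\eta$-framed meridian colored by $V$. Let $\theta_W$ be the twist.

\begin{lemma}\label{L:local}
Suppose $\eta g+\deg W=\delta$.
\begin{enumerate}
\item If $g$ is not integral, $\Theta_W(\Omega)=\Delta_\eta\theta_W^{-\eta}$ for every Kirby color $\Omega$ of degree $g$.
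\item If $g=c$ is integral, $\Theta_W(\Omega_c(x))$ is holomorphic at $x=0$. Its value there is $\Delta_\eta\theta_W^{-\eta}+\eta\,\Theta_W(R_c)$, with $R_c$ taken modulo $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is the blow-down identity of \cite{CGP,spin}; we check the constant. By semi-simplicity we may take $W=V_a$. The colors $V_\alpha$ in $\Omega$ satisfy $\alpha\equiv\delta-\eta a$ mod $2$, so $\{r\alpha\}=-\eta(-1)^\delta\{ra\}$. By (F3) the scalar is
\[
\eta(-1)^{r+\delta}\,\frac{r\,q^{-\eta(r-1)^2/2}}{\{a\}}\sum_\alpha\{\alpha\}q^{\eta\alpha^2/2+\alpha a}.
\]
Completing the square, the sum is $-\eta\{a\}\gamma_\eta q^{-\eta(a^2+1)/2}$. The result is $\Delta_\eta\theta_a^{-\eta}$.

(2) Put $W^y=W\otimes V_{1-r+y}$, of degree $\deg W+y$. By \eqref{E:res},
\[
\Theta_{W^y}(\Omega_c(x))-q^{-ry}\,\frac{\sin\pi(y+\eta x)}{\pi x}\,\Theta_{W^y}(R_c)
\]
is holomorphic near $(x,y)=(0,0)$. By (1), it equals $\Delta_\eta\theta_{W^y}^{-\eta}$ on the line $y=-\eta x$, and hence at the origin. Restricting to $y=0$ proves the claim for $W^0$. The module $V_{1-r}$ maps onto the trivial module, so $W^0$ maps onto $W$. All the operators are natural, so the claim holds for $W$.
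\end{proof}

Fix $\eta$ and $c$, and put $u=\ii\pi x/r$. For $f\in\D[X^{\pm1}]$ define
\begin{gather*}
\Phi_f(u)={\sum_k}'q^{\eta k^2/2}e^{\eta ku}f(q^ke^u),\qquad \Psi(f)={\sum_k}'q_t^{\eta k^2/2}f(q_t^k),\\
\mathcal C(f)=\CT\frac{\psi(x)\Phi_f(u)}{\{rx\}^2}=\frac{\Phi_f''(0)}{8r^2}-\frac{\Phi_f(0)}8 .
\end{gather*}
Let $\mathcal L$ be the $\D$-linear map $X^m\mapsto q_t^{-\eta m^2/2}\gamma_\eta(c+r-1+m)$. Put
\[
Y=\frac{r\,\rho^{-1}q_t^{-\eta/2}}{2\{1\}_t}.
\]

\begin{lemma}\label{L:laplace}
We have $\Psi(f)-4\eta r^2t\,\mathcal C(f)=e^{\eta r^2t/2}\mathcal L(f)$.
\end{lemma}
\begin{proof}
For $f=X^m$, the $k$th term on the left is $q^{\eta k^2/2+mk}$ times
\[
1+t\Big(\frac{\eta k^2}2+mk\Big)-\frac{\eta t}2(\eta k+m)^2+\frac{\eta r^2t}2=1+\frac{\eta t}2(r^2-m^2).
\]
This factor is independent of $k$. The sum runs over a full period, so we can complete the square.
\end{proof}

\begin{lemma}\label{L:base}
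Let $D$ be a link with integral colors, and let $U$ be an $\eta$-framed unknot in its complement. Let $D'$ be the result of the Fenn--Rourke move. The functions of the presentation $L=U$, $T=D$ satisfy
\[
\CT G_U-\eta\,G_\emptyset=\Db_\eta\,\Fb(D').
\]
\end{lemma}
\begin{proof}
Let the colors be $\ve^{m_i}\otimes S_{n_i}$. Put $\mu=\sum v_im_i$ and $w=\sum v_in_i$. The degree of $U$ is $c\equiv\delta+w+r\mu$. In the Kauffman skein module of the solid torus $S^3\setminus U$, the Chebyshev cable of $D$ equals $\sum_na_ne_{n-1}$, with $a_n\in\D$ and $n\equiv w+1$. Here $e_{n-1}$ cables a meridian of $U$. Put
\[
f=\sum_na_n(X-X^{-1})(X^n-X^{-n}).
\]

Color $U$ by $V_\alpha$, with $\alpha=k+x$. By (F3)--(F5),
\[
F'(U\cup D)\equiv\nu(D)(-1)^{\mu c}q^{r\mu x}\,\qd(\alpha)\,\theta_\alpha^\eta\sum_na_n\frac{\{n\alpha\}}{\{\alpha\}}\pmod h.
\]
Multiply by $h\,\qd(\alpha)$, sum over $k$, and use $h=-2rt/\{1\}$. This gives
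\[
\CT G_U=\nu(D)(-1)^{\mu c}\;4r^2t\,Y\,\mathcal C(f).
\]

Now color $U$ by $W_k$. By (F4) and the brackets of the twist and the Hopf link,
\begin{align*}
\nu(U\cup D)&=\nu(D)\,\rho\,(-1)^{\mu c+k+w+1},\\
\KB(U\cup D)&=(-1)^wq_t^{\eta(k^2-1)/2}\sum_na_n[nk]_t.
\end{align*}
We have $(-1)^{k+1}\rho=(-1)^c\rho^{-1}$ and $f(X^{-1})=f(X)$. Also $f(q_t^k)=0$ in $\D$ for $k=0,\pm r$. Therefore
\[
G_\emptyset=\nu(D)(-1)^{\mu c}\,Y\,\Psi(f).
\]

Next, $\KB(D')=\sum_na_nq_t^{-\eta(n^2-1)/2}[n]_t$. All exponents in $f$ have the parity of $w$, so
\[
\mathcal L(f)=-2\eta\,\gamma'\,q_t^{-\eta}\{1\}_t\,\KB(D'),\qquad\gamma'=\gamma_\eta\big(\delta+1+r(\mu+1)\big).
\]
Lemma \ref{L:laplace} now gives
\[
\CT G_U-\eta G_\emptyset=r\,q_t^{-3\eta/2}e^{\eta r^2t/2}\cdot\nu(D)(-1)^{\mu c}\rho^{-1}\gamma'\cdot\KB(D').
\]
By \eqref{E:gauss}, $(-1)^{\mu c}\rho^{-1}\gamma'=(-1)^{\delta+1}\gamma_\eta\,\rho^{\mu^2}(-1)^{\mu(w+1)}$. By (F4), $\nu(D')=\nu(D)\rho^{\mu^2}(-1)^{\mu(w+1)}$. These two identities finish the proof.
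\end{proof}

\subsection{Proofs}
\begin{proof}[Proof of Theorem \ref{T:inv}]
By Lemmas \ref{L:normal} and \ref{L:res}, the sum in \eqref{E:main} is the top coefficient $\Lambda_L$ of $(G_J^0)$.

\emph{Lifts.} Changing the lift of a non-integral degree $g_j$ by $2$ replaces one term $V_{\alpha+x_j}$ by $V_{\alpha\pm2r+x_j}$, with the same coefficient. By (F4) and \eqref{E:compat}, this multiplies the contribution of that term by $q^{\pm2r\beta_j}$. The proof of Lemma \ref{L:res} applies to that contribution alone. So it has no terms of negative degree, and its constant term is unchanged.

\emph{Orientations.} Reversing $j\in L$ dualizes its color. If $j\in J$, this amounts to $x_j\mapsto-x_j$. If $j\notin J$, then $W_k^*=\ve^{-2}\otimes W_k$ contributes $q^{-2r\beta_j}$, while the factor $q^{-r\beta_j}$ in \eqref{E:G} becomes $q^{r\beta_j}$. So $\CT G_J$ is unchanged, and so are the minors.

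\emph{Fenn--Rourke moves.} Let $L=L'\cup U$, and let $G'_J$ be the functions of the new presentation. By Lemma \ref{L:push} it suffices to show, for $J\subset L'$, that
\begin{equation}\label{E:FR}
\Big(G^0_{J\cup U}-\frac{\beta_U}{x_U}G^0_J\Big)\Big|_{\beta_U=0}=\Db_\eta\,G'^{\,0}_J .
\end{equation}
If $J=\emptyset$ and $\omega$ is integral, this is Lemma \ref{L:base}, extended linearly to the colors $R_{g_j}$ of $L'$.

In the other cases, either all terms vanish or we can cut along a generically colored component other than $U$. Then all terms are multiples of $h$, so we may replace $\Db_\eta$ by $\Delta_\eta$. We prove \eqref{E:FR} for the full functions $G$. This suffices, since restriction to a linear hyperplane preserves degrees.

On $\beta_U=0$ we have $(Bx)_i=(B'x)_i$ for $i\ne U$, and $x^TBx=x^TB'x$. So $G_{J\cup U}$ and $G_J'$ have the same factor in front of $\Fb$. Let $W$ be the tensor product of the colors passing through $U$, dualized according to orientation. There are two cases.
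\begin{itemize}
\item Suppose $g_U$ is not integral, or $v_j\ne0$ for some $j\in J$. At a general point of the hyperplane, $g_U+x_U$ is not integral and the second term on the left vanishes. Lemma \ref{L:local}(1) gives the claim.
\item Otherwise $\beta_U=\eta x_U$. The left side is $G_{J\cup U}|_{x_U=0}-\eta G_J$, and $G_J$ has the same factor in front of $\Fb$ as well. Lemma \ref{L:local}(2) gives the claim.
\end{itemize}
Finally, the move lowers $\sigma_\eta$ by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:prop}]
(2) For a split union of presentations, the functions $G_J$, the minors and the normalizing factors are multiplicative. The Kauffman relations hold for each $G_J$ separately. Indeed $\nu$ depends on the strands colored by $S_1$ only through linking numbers modulo $2$, and terms divisible by $h$ do not distinguish $q_t$ from $q$.

(1) A non-integral class has a computable presentation \cite[\S2.4]{CGP}. In it $G_J=0$ for $J\ne L$, and $\CT G_L=hF'(D_L(0))$. This is the definition of $h\NN_r$. If $T$ has a typical color, adding a generically colored meridian to that component multiplies all $G_J$ by the scalar of the long Hopf link. This is the $H$-stabilization which defines $\NN_r$ in that case. Lastly, $\NN_r^0$ is defined by a connected sum with an unknot colored by $V_\alpha$, followed by division by $\qd(\alpha)$. By (2), it is the constant term of $\Nb_r$.

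(3) Let $\xi_j$ be the value of $\phi$ on the meridian of $j\in L$. Sliding $i$ over $j$ changes $\xi_j$ by $\pm\xi_i$, so we may assume that no $\xi_j$ vanishes. Since $B_L\xi=0$, Equation \eqref{E:normal} gives
\[
\Lambda_L=G_L^0(\xi)=\CT_xG_L(x\xi).
\]
For small $x\ne0$ the presentation is computable for $\omega+x\phi$, and $(B\xi)_i=\phi(T_i)$ for $i\in T$. This proves the formula.

A computable presentation stays computable for nearby classes, so $\Nb_r$ is holomorphic at non-integral classes. The integral classes are isolated. If $b_1\ge2$, Hartogs' theorem gives a holomorphic extension across them, and the formula identifies its values.

(4) Present $M$ by $L_0$ and put $L=L_0\cup K$. Let $\xi\in\mathbb Q^L$ be defined by $\xi_K=1$ and $(B\xi)_j=0$ for $j\in L_0$. Then $(B\xi)_K=b$ and $(B\xi)_i=\lk(K,T_i)$ for $i\in T$. After sliding $K$ over components of $L_0$, no $\xi_j$ vanishes. Equation \eqref{E:normal} gives
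\[
\CT_xG_L(x\xi)=G_L^0(\xi)=\Lambda_L+b\,\Lambda_{L_0}.
\]
The functions $G_J$ with $J\subset L_0$ are those of $(M,T\cup K(R_c))$, so $\Lambda_{L_0}$ is the sum in \eqref{E:main} for this triple. The left side is evaluated on a computable presentation of $(M,T\cup K(\Omega_c(x)),\omega_x)$. Since $B_L$ is rationally congruent to $B_{L_0}\oplus(b)$, the formula follows.

(5) If $b_1(M)>0$, use (3). A nondegenerate rational quadratic form has a full flag of nondegenerate subspaces. So, after handle slides, a rational homology sphere has a presentation whose leading principal minors are all nonzero. Apply (4) and induct on the number of components.
\end{proof}

\section{Proof of Theorem \ref{T:Habiro}}\label{S:Habiro}

\subsection{Reduction modulo a prime}
Let $p\equiv1$ mod $4r$ be a prime. A tilde refers to the level $\tilde r=rp$. Note that $\tilde r\equiv r$ mod $4$ and that $\tilde q^{1/2}/q^{1/2}$ is a primitive $p$th root of unity. Choose a homomorphism $\Z[q^{1/2},1/2r]\to\mathbb F_p$. It extends to a homomorphism
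\[
\Z[\tilde q^{1/2},1/2r]\longrightarrow\mathbb F_p[t]/(t^2),\qquad\tilde q^{1/2}\longmapsto q_t^{1/2}.
\]
We extend it further to fractions whose denominators map to units. Elements of $\D=\C[t]/(t^2)$ with coefficients in $\Z[q^{1/2},1/2r]$ map to the same ring. In this section $\equiv$ denotes equality of images.

The next lemma is a version, for links and in characteristic $p$, of the factorization in \cite{Wi,MW}.

\begin{lemma}\label{L:frob}
Let $D\subset S^3$ have components $D_0,\dots,D_n$ colored by $V_{\alpha_0},\dots,V_{\alpha_n}$, with linking matrix $B$. Let it have further components, colored by fixed $S_k$ with $k<r$, whose linking numbers with the $D_i$ vanish. Cut along $D_0$ and put $X_i=q^{\alpha_i}$. Then
\[
\langle D\rangle=q^{\alpha^TB\alpha/2}\,\Pi_r(X_0,\dots,X_n),\qquad\Pi_r\in\Z[q^{1/2}][X_0^{\pm1},\dots,X_n^{\pm1}],
\]
and
\[
\Pi_{\tilde r}\equiv\mathfrak m\;\mathcal A(X_0^{2r},\dots,X_n^{2r})^{p-1}\,\Pi_r\pmod t .
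\]
Here $\mathfrak m$ is a monomial in the $X_i^{\pm2r}$, and $\mathcal A(y_0,\dots,y_n)$ is the Alexander polynomial of $D_0\cup\dots\cup D_n$, multiplied by $y_0-1$ if $n>0$.
\end{lemma}
\begin{proof}
Write $D$ as a closed braid with its first strand on $D_0$. Each color is a truncated Verma module, with basis $v_i=F^iv_0$. For highest weights $w,w'$, put $a=q^{-w}$, $b=q^{-w'}$ and $Q=q^2$. The $R$-matrix of \cite[\S6.1]{CGP} gives the braiding
\[
v_i\otimes v_j\mapsto q^{ww'/2}\sum_sa^jb^{i-s}Q^{(i-s)j}\binom is_{\!Q}\prod_{l=1}^s(1-a^2Q^{i-l})\;v_{j+s}\otimes v_{i-s}.
\]
Apart from $q^{ww'/2}$, this matrix is triangular with monomial diagonal, so its inverse also has Laurent polynomial entries. The pivot acts on $v_i$ by $q^{(1-r)w}Q^{-i}$. For $V_\alpha$ we have $a^{-1}=-q^{\alpha-1}$. This proves the first claim. After the Gaussian factor is removed, the scalars $q^{ww'/2}$ and $q^{(1-r)w}$ at the two levels differ modulo $t$ by a monomial in the $X_i^{\pm r(p-1)}$.

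Now work at level $\tilde r$, modulo $t$. Then $Q$ has order $r$. Write each index as $i=i_0+ri_1$ with $0\le i_0<r$. By the $q$-Lucas theorem only terms with $s_0\le i_0$ occur. Those with $j_0+s_0\ge r$ increase the sum of the high digits, so they do not contribute to diagonal entries of the braid. Each remaining term is the level $r$ coefficient for $(i_0,j_0,s_0)$ times
\[
\binom{i_1}{s_1}a^{rj_1}b^{r(i_1-s_1)}(1-a^{2r})^{s_1}.
\]
This is the matrix, on polynomials modulo $p$th powers of the variables, of the substitution
\[
z_1\mapsto(1-a^{2r})z_1+b^rz_2,\qquad z_2\mapsto a^rz_1 .
\]
Divide each variable by the product of the $a^r$ of the strands to its left. The substitution becomes $z_1\mapsto(1-a^{2r})z_1+b^{2r}z_2$, $z_2\mapsto z_1$, which is the Fox Jacobian of the crossing. On a strand colored by $S_k$ we have $a^{2r}=1$ and the variable is zero. This deletes the strand from the Jacobian.

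Let $\mathcal B$ be the Jacobian of the braid without its first row and column. The pivot does not see the high digits. So $\langle D\rangle$ factors as the level $r$ scalar times the trace of $\mathcal B$ on polynomials modulo $p$th powers. In terms of the eigenvalues $\zeta$ of $\mathcal B$, this trace is
\[
\prod_\zeta(1+\zeta+\dots+\zeta^{p-1})=\det(1-\mathcal B)^{p-1}.
\]
By Fox calculus, $\det(1-\mathcal B)$ equals $\mathcal A(X_0^{2r},\dots,X_n^{2r})$ up to a sign and a monomial in these variables.
\end{proof}

Consider an algebraically split link $L_1\cup\dots\cup L_n\cup K\cup T$ in $S^3$. Let $L_i$ have framing $\eta_i=\pm1$, and let $M$ be the result of surgery on the $L_i$. Let $K$ have framing $\eta$, and color $T$ by fixed modules $W_k$ with $0<k<r$. Since $M$ is an integral homology sphere, the colors determine the class, and we omit it. Let $A_K$ be the symmetric Alexander polynomial of $K\subset M$, with $A_K(1)=1$.

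\begin{lemma}\label{L:poly}
There is $P_r\in\Z[q^{1/2}][X^{\pm1}]$ with $P_r(X^{-1})=P_r(X)$ and
\begin{align*}
\NN_r(M,T\cup K(V_\alpha))&=\qd(\alpha)\,\theta_\alpha^\eta\,P_r(q^\alpha)&&(\alpha\notin\Z),\\
\NN^0_r(M,T\cup K(W_k))&=\qdim(W_k)\,\theta_k^\eta\,P_r(q^k)&&(0<k<r).
\end{align*}
Moreover $P_{\tilde r}\equiv P_r(X)\,A_K(X^{2r})^{p-1}$ modulo $t$.
\end{lemma}
\begin{proof}
Slide $K$ once over each $L_i$, so that $\lk(K,L_i)=1$. For $\alpha\notin\Z$ the presentation is then computable. The colors on $L_i$ satisfy $\alpha_i\equiv\delta-\eta_i\alpha$ mod $2$. The factors $\ve$ on $T$ contribute a constant that depends on $r$ only modulo $4$.

Apply Lemma \ref{L:frob} with $D_0=K$ and $X=X_0$. We have $\qd(\alpha_i)=\pm r(X_i-X_i^{-1})/(X^r-X^{-r})$. Completing the square in each $\alpha_i$ gives the first formula, with
\[
P_r=(X^r-X^{-r})^{-n}\,\mathcal M_r\Big(\Pi_r\prod_i(X_i-X_i^{-1})\Big).
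\]
Here $\mathcal M_r$ is, up to a constant root of unity, the linear map that replaces each $X_i^m$ by
\[
q^{-\eta_im^2/2}X^{-\eta_im}\,\gamma_{\eta_i}(\delta+m)/\gamma_{\eta_i}.
\]
Including the constant, $\mathcal M_{\tilde r}\equiv\mathcal M_r$ modulo $t$. Also $\mathcal M_r(X_i^{2r}f)=X^{-2r\eta_i}\mathcal M_r(f)$.

\emph{Regularity.} Fix $k\in\Z$ and color $K$ by $V_{k+y}$. Treat $y$ as one more variable $x_K$. For $J\subset\{L_1,\dots,L_n\}$, define $\hat G_{J\cup K}$ by \eqref{E:G}, with $\Fb$ replaced by the scalar of the link cut along $K$ and with $R_c$ taken modulo $h$. Put $\hat G_J=0$. The proof of Lemma \ref{L:res} shows that this is a Torres system. Its coefficients $\Lambda_S$ vanish unless $K\in S$.

On the line $\beta_1=\dots=\beta_n=0$, the top function therefore equals the top coefficient, which is holomorphic. Hence $P_r$ has no pole at $q^k$. It is thus a Laurent polynomial, and its coefficients are integral because its denominator is monic.

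Lemma \ref{L:normal} gives the value at $y=0$. For $0<k<r$, the scalar on $V_k$ equals the scalar on its quotient $W_k$. This is $F$ of the closed link divided by $\qdim W_k$. It vanishes for $J\ne\emptyset$, and the term $J=\emptyset$ gives the second formula.

\emph{Symmetry.} The involution $E\leftrightarrow F$, $H\mapsto-H$ reverses the coproduct, sends $R$ to $R_{21}$ and inverts the pivot. On diagrams this is a half-turn about the vertical axis. So $F'$ is unchanged when all simple colors are dualized. Dualizing the colors of $T$ alone has no effect, by (F4) and the vanishing of the linking numbers. Hence $P_r(X^{-1})=P_r(X)$.

\emph{Congruence.} The surgery formula for the Alexander polynomial \cite{Tu} gives
\[
\mathcal A(y,y^{-\eta_1},\dots,y^{-\eta_n})=(y-1)^nA_K(y)
\]
up to a unit. Also $X^{\tilde r}-X^{-\tilde r}\equiv(X^r-X^{-r})^p$. So Lemma \ref{L:frob} gives the congruence up to a power of $X$. Both sides are symmetric, so this power is trivial unless both sides vanish.
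\end{proof}

\subsection{The induction}
Present the given homology sphere by an algebraically split link with framings $\pm1$. Let $M$ now denote the result of surgery on its first $n$ components. Let $T$ consist of the remaining components, colored by any $W_k$ of degree $\delta$ with $0<k<r$. We prove by induction on $n$ that $\Nb_r(M,T)$ has coefficients in $\Z[q^{1/2},1/2r]$ and that
\begin{equation}\label{E:cong}
\Nb_r(M,T)\equiv\big(1-4r^2\lambda(M)t\big)\,\NN^0_{\tilde r}(M,T).
\end{equation}
For $n=0$ both sides are $\nu(T)\KB(T)$.

For the induction step, let $K$ be the next component, with framing $\eta$, and let $T$ consist of those after it. The degree of $K$ is $c=\delta$. Put $f=(X-X^{-1})^2P_{\tilde r}$. Lemma \ref{L:laplace} holds over $\mathbb F_p[t]/(t^2)$ with the same proof, and we apply $\Psi$, $\mathcal C$ and $\mathcal L$ to the image of $f$.

We have $\qdim W_k=(-1)^{c+1}[k]$. So Lemma \ref{L:poly} at level $\tilde r$ and the induction hypothesis give
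\[
\Nb_r(M,T\cup K(R_c))\equiv\big(1-4r^2\lambda(M)t\big)\,Y\,\Psi(f).
\]
By Lemma \ref{L:poly} at level $r$, the constant term in Theorem \ref{T:prop}(4) is $4r^2t\,Y\mathcal C(f_r)$, where $f_r=(X-X^{-1})^2P_r$. Let $c_2=\frac12A_K''(1)$. Modulo $p$,
\[
A_K(e^{2ru})^{1-p}=1+4r^2c_2u^2+O(u^3).
\]
So the congruence in Lemma \ref{L:poly} gives $\mathcal C(f_r)\equiv\mathcal C(f)+c_2\Psi(f)$ modulo $t$. Casson's formula reads $\lambda(M_K)=\lambda(M)+\eta c_2$. Theorem \ref{T:prop}(4) now shows that the coefficients stay in $\Z[q^{1/2},1/2r]$ and, with Lemma \ref{L:laplace}, that
\begin{align*}
\Db_\eta\Nb_r(M_K,T)&\equiv-\eta Y\big(1-4r^2\lambda(M_K)t\big)\big(\Psi(f)-4\eta r^2t\,\mathcal C(f)\big)\\
&=-\eta Y\big(1-4r^2\lambda(M_K)t\big)\,e^{\eta r^2t/2}\mathcal L(f).
\end{align*}

On the other hand, take Theorem \ref{T:prop}(4) at level $\tilde r$, modulo $h$. With Lemma \ref{L:poly} it gives
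\[
\tilde\Delta_\eta\,\NN^0_{\tilde r}(M_K,T)=-\eta\,\frac{\tilde r\,\rho^{-1}\tilde q^{-\eta/2}}{2(\tilde q-\tilde q^{-1})}{\sum_{|k|\le\tilde r}}'\tilde q^{\,\eta k^2/2}f(\tilde q^k).
\]
Complete the square for each monomial of $f$. The factors $\tilde r$ and $\tilde\gamma_\eta$ cancel against $\tilde\Delta_\eta$, and $\tilde\gamma_\eta(e)/\tilde\gamma_\eta=\gamma_\eta(e)/\gamma_\eta$. Reducing the result, we obtain
\[
\Db_\eta\,\NN^0_{\tilde r}(M_K,T)\equiv-\eta Y\,e^{\eta r^2t/2}\mathcal L(f).
\]
This proves \eqref{E:cong} for $M_K$.

Finally, let $M$ be the given homology sphere and $T=\emptyset$. By Remark \ref{R:WRT}, $\NN^0_{\tilde r}(M)=J_M(\tilde q^2)$. A polynomial representing $J_M$ modulo $\prod_{j\le2\tilde r}(1-Q^j)$ computes this value, as well as $J_M(q^2)$ and $J_M'(q^2)$. Hence
\[
\Nb_r(M)\equiv\big(1-4r^2\lambda(M)t\big)\big(J_M(q^2)+2t\,q^2J_M'(q^2)\big).
\]
Neither side depends on $p$, and the congruence holds for infinitely many $p$. It is therefore an equality in $\D$. Substituting $t=-\{1\}h/2r$ proves Theorem \ref{T:Habiro}. \qed

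\end{document}
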